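# A flux bound on the small clusters gives a short proof of the boundary conditions in the Lifshitz–Slyozov limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deschamps, Hingant and Yvinec proved that the rescaled Becker–Döring system converges to the Lifshitz–Slyozov equation with a nucleation boundary condition when characteristics are incoming. Their proof propagates a discrete Laplace transform and then treats five cases. We give a shorter proof based on counting: the net number of clusters that pass a given size cannot exceed the number ever present. This bounds the small clusters after integration in time, and one argument then identifies the boundary flux in all regimes. The proof needs less of the initial data. It also gives convergence uniformly in time for fast de-nucleation, where only weak convergence in time was known.

## 1. Introduction

The Becker–Döring (BD) model [2] and the Lifshitz–Slyozov (LS) model [10] both describe clusters that exchange particles with a common reservoir. In the first, sizes are integers. We consider it in the scaling of [7], with a small parameter $\varepsilon$. The concentrations $c_i^\varepsilon$ of clusters of size $i\ge2$ and $u^\varepsilon$ of free particles satisfy

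$$
\varepsilon\frac{d}{dt}c_i^\varepsilon=J_{i-1}^\varepsilon-J_i^\varepsilon\quad(i\ge2),\qquad u^\varepsilon(t)+\varepsilon^2\sum_{i\ge2}i\,c_i^\varepsilon(t)=m^\varepsilon, \tag{1}
$$

where

$$
J_1^\varepsilon=\alpha^\varepsilon(u^\varepsilon)^2-\varepsilon^\eta\beta^\varepsilon c_2^\varepsilon,\qquad J_i^\varepsilon=a_i^\varepsilon u^\varepsilon c_i^\varepsilon-b_{i+1}^\varepsilon c_{i+1}^\varepsilon\quad(i\ge2). \tag{2}
$$

The exponent $\eta$ sets the speed of de-nucleation, that is, of the break-up of clusters of size 2.

In the second model, sizes are continuous:

$$
\partial_tf+\partial_x\big[(a(x)u(t)-b(x))f\big]=0,\qquad u(t)+\int_0^\infty xf(t,x)\,dx=m. \tag{3}
$$

The two are compared through the step function

$$
f^\varepsilon(t,x)=\sum_{i\ge2}c_i^\varepsilon(t)\mathbf 1_{\Lambda_i}(x),\qquad \Lambda_i=[(i-\tfrac12)\varepsilon,(i+\tfrac12)\varepsilon).
$$

For outgoing characteristics at $x=0$, the limit $\varepsilon\to0$ was studied in [5, 9]. For incoming ones, (3) needs a boundary condition. Deschamps, Hingant and Yvinec derived it first from a stochastic model [6], and then from (1) in [7, Theorems 1–3], for rates that behave like $\bar a x^{r_a}$ and $\bar b x^{r_b}$ near $0$. See [8] for a survey and [3] for the well-posedness of the limit problem. We know of no other proof of these three theorems.

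The central estimate of [7] bounds $\sum_i\varepsilon^{r_a}c_i^\varepsilon(t)e^{-iz}$ at each time, through a differential inequality on the fast time scale. We do without it, using two observations.

* The time integral of $J_i^\varepsilon$ is bounded above, uniformly in $i$ and $\varepsilon$. For $X_i=\int_0^Ta_i^\varepsilon c_i^\varepsilon\,dt$ this gives $X_i\le C+qX_{i+1}$ with $q<1$. Hence the $X_i$ have a common bound in the limit, which forces all the $a_i^\varepsilon c_i^\varepsilon$ to have the same weak limit.
* The cumulative de-nucleation is monotone in time. Its weak convergence to a continuous function is therefore uniform, so no equicontinuity estimate at the boundary is needed.

We keep from [7] the weak formulation, the $L^1$ bound on $\varepsilon^\eta c_2^\varepsilon$ and the cut-off size $\varepsilon^{-1/2}$. We also keep its quasi steady state principle: the fluxes become equal, and a growth condition selects their value. Constant-flux states are classical [2, 11], as is the use of integrated flux identities [1].

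**Illustrating result.** *Let $a(x)=\bar ax^r$, $b(x)=\bar bx^r$ and $\eta=r<1$. Put $\rho=\bar b/\bar a$ and $\kappa=\beta/(\bar a2^r)$. If $\xi$ is the common limit of the $a_i^\varepsilon c_i^\varepsilon$, the two formulas in (2) give the boundary flux as*
$$N=\alpha u^2-\kappa\xi=(u-\rho)\xi,\qquad\text{whence}\qquad N=\alpha u^2\frac{u-\rho}{u-\rho+\kappa}.$$
*The other regimes correspond to $\rho=0$ or $\kappa\in\{0,\infty\}$.*

*Organization of the paper.* Sections 2 and 3 contain the assumptions, the weak formulation and the main theorem. Sections 4 and 5 prove the theorem. Section 6, which that proof does not use, treats convergence of densities. Section 7 compares the argument with [7].

*Notations.* We write $\mathbb R_+=[0,\infty)$ and $\langle\mu,\varphi\rangle=\int\varphi\,d\mu$, identifying densities with measures. The set $\mathcal M_f$ of finite non-negative measures on $\mathbb R_+$ carries the weak-$*$ topology defined by $C_c(\mathbb R_+)$. These test functions need not vanish at $0$. Convergence in $C([0,T];w\text{-}*\text{-}\mathcal M_f)$ means that each pairing with $\varphi\in C_c(\mathbb R_+)$ converges uniformly in time.

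The parameter $\varepsilon\in(0,1]$ runs through a sequence tending to $0$, and subsequences are not relabelled. Constants $C$ may depend on $T$, but not on $\varepsilon$ or $i$. We usually omit the superscript $\varepsilon$ from $a_i,b_i,c_i,J_i$.

## 2. Preliminaries and Assumptions

The rates $\alpha^\varepsilon$, $\beta^\varepsilon$, $(a_i)_{i\ge2}$, $(b_i)_{i\ge3}$ are positive, and we set $b_2=0$. As in [7], for each $\varepsilon$ we are given a global solution of (1) with continuous non-negative components. Assumption 1 of [7] ensures existence and uniqueness of this solution and plays no further role here. Define $a^\varepsilon=\sum_{i\ge2}a_i\mathbf 1_{\Lambda_i}$, $b^\varepsilon=\sum_{i\ge2}b_i\mathbf 1_{\Lambda_i}$ and $f^{\mathrm{in},\varepsilon}=f^\varepsilon(0,\cdot)$.

**Assumption 1** (Convergence of the rates). There are $\alpha,\beta,K>0$ and continuous functions $a,b\ge0$ on $\mathbb R_+$ such that

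$$\alpha^\varepsilon\to\alpha,\qquad\beta^\varepsilon\to\beta, \tag{A1}$$

$$a^\varepsilon(x)+b^\varepsilon(x)\le K(1+x),\qquad \sup_{[5\varepsilon/2,R]}\big(|a^\varepsilon-a|+|b^\varepsilon-b|\big)\to0\quad\text{for all }R>0. \tag{A2}$$

**Assumption 2** (Small sizes). There are $0\le r_a<1$, $r_b\ge r_a$ and $\bar a,\bar b>0$ such that, uniformly for $i\le\varepsilon^{-1/2}$,

$$\frac{a_i}{(\varepsilon i)^{r_a}}\to\bar a\quad(i\ge2),\qquad \frac{b_i}{(\varepsilon i)^{r_b}}\to\bar b\quad(i\ge3). \tag{A3}$$

Consequently

$$
\frac{b_i}{a_i}\to\rho:=\begin{cases}0,&r_a<r_b,\\ \bar b/\bar a,&r_a=r_b,\end{cases}
\qquad
\kappa^\varepsilon:=\frac{\varepsilon^\eta\beta^\varepsilon}{a_2}\to\kappa:=\begin{cases}0,&\eta>r_a,\\ \beta/(\bar a2^\eta),&\eta=r_a,\\ \infty,&\eta<r_a.\end{cases} \tag{4}
$$

The first limit is uniform for $3\le i\le\varepsilon^{-1/2}$.

**Assumption 3** (Initial conditions). There are $u^{\mathrm{in}}>\rho$ and $\mu^{\mathrm{in}}\in\mathcal M_f$ such that $u^\varepsilon(0)\to u^{\mathrm{in}}$ and $f^{\mathrm{in},\varepsilon}\to\mu^{\mathrm{in}}$ weak-$*$. Moreover,

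$$\lim_{R\to\infty}\sup_\varepsilon\int_R^\infty xf^{\mathrm{in},\varepsilon}\,dx=0, \tag{A4}$$

$$\varepsilon c_i(0)\to0\quad\text{for each }i\ge2. \tag{A5}$$

In particular $\langle f^{\mathrm{in},\varepsilon},1+x\rangle$ is bounded and $m^\varepsilon\to m:=u^{\mathrm{in}}+\langle\mu^{\mathrm{in}},x\rangle$.

**Remark 1.** The hypotheses (H1)–(H7) of [7] imply ours. Indeed (H1)–(H4) give (A1)–(A2), (H5) gives (A3), and the superlinear moment (H6) gives (A4). Finally (H7) gives $c_i(0)=O(\varepsilon^{-r_a})$ for each $i$, hence (A5).

For a test function $\varphi$, let $\varphi_i=\varepsilon^{-1}\int_{\Lambda_i}\varphi\,dx$ and, for $x\ge3\varepsilon/2$,

$$
L^\varepsilon\varphi(x)=u^\varepsilon a^\varepsilon(x)\frac{\varphi(x+\varepsilon)-\varphi(x)}{\varepsilon}-b^\varepsilon(x)\frac{\varphi(x)-\varphi(x-\varepsilon)}{\varepsilon}.
$$

The following identity is standard [1, 7, 9]. We include its proof.

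**Lemma 1.** *If $\varphi\in C^1([0,T]\times\mathbb R_+)$ has bounded first derivatives, then for $t\le T$*

$$
\langle f^\varepsilon(t),\varphi(t)\rangle=\langle f^{\mathrm{in},\varepsilon},\varphi(0)\rangle+\int_0^t\varphi_2J_1\,ds+\int_0^t\langle f^\varepsilon,\partial_t\varphi+L^\varepsilon\varphi\rangle\,ds. \tag{5}
$$

*Proof.* Summation by parts in (1) gives

$$
\frac d{dt}\,\varepsilon\sum_{i=2}^n\varphi_ic_i=\varepsilon\sum_{i=2}^n\dot\varphi_ic_i+\varphi_2J_1+\sum_{i=2}^{n-1}(\varphi_{i+1}-\varphi_i)J_i-\varphi_nJ_n .
$$

For fixed $\varepsilon$, the mass balance and (A2) give $\sum_n\int_0^T(a_n+b_n)c_n\,dt<\infty$. Thus $\sum_n\int_0^T|J_n|\,dt<\infty$, and so $n\int_0^T|J_n|\,dt\to0$ along some sequence of integers $n$. Since $\varphi_n=O(n)$, we may integrate in time and pass to the limit along that sequence. Inserting (2) gives (5). ∎

## 3. Main results

Assumptions 1–3 are in force from now on. We use the notion of solution of [7].

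**Definition** ($N$-solution). A map $\mu\in L^\infty(0,T;\mathcal M_f)$ is an *$N$-solution of LS on $[0,T]$ with mass $m$* if the following hold.

i) There is $u\in C([0,T])$ with $u(0)=u^{\mathrm{in}}$, $\min u>\rho$, and $u(t)+\langle\mu_t,x\rangle=m$ for all $t\in[0,T]$.

ii) For every $\varphi\in C^1_c([0,T)\times\mathbb R_+)$,

$$
\int_0^T\langle\mu_t,\partial_t\varphi+(au(t)-b)\partial_x\varphi\rangle\,dt+\langle\mu^{\mathrm{in}},\varphi(0)\rangle+\int_0^T\varphi(t,0)N(u(t))\,dt=0. \tag{6}
$$

Only the values of $N$ on $(\rho,\infty)$ matter.

**Theorem 1.** *Every sequence $\varepsilon\to0$ has a subsequence along which $u^\varepsilon$ converges locally uniformly on $\mathbb R_+$ to some $u$, and the following holds. Let $T_*=\inf\{t:u(t)\le\rho\}\in(0,\infty]$. There is $\mu:[0,T_*)\to\mathcal M_f$ such that, for every $0<T<T_*$,*

$$f^\varepsilon\to\mu\quad\text{in }C([0,T];w\text{-}*\text{-}\mathcal M_f),$$

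*and $\mu$ is an $N$-solution of LS on $[0,T]$ with mass $m$, where*

$$N(u)=\alpha u^2\,\frac{u-\rho}{u-\rho+\kappa}\qquad(N=0\text{ if }\kappa=\infty). \tag{7}$$

By (4), formula (7) gives the nucleation rates of [7]:

| De-nucleation | Exponents | $N(u)$ | In [7] |
|---|---|---|---|
| slow | $\eta>r_a$ | $\alpha u^2$ | Theorem 1 |
| compensated | $\eta=r_a<r_b$ | $\alpha u^2\dfrac{u}{u+\beta/(\bar a2^\eta)}$ | Theorem 2 |
| compensated | $\eta=r_a=r_b$ | $\alpha u^2\dfrac{\bar au-\bar b}{\bar au-\bar b+\beta/2^\eta}$ | Theorem 2 |
| fast | $\eta<r_a$ | $0$ | Theorem 3 |

**Remark 2.** In the fast case, [7] obtains weak-$*$ convergence in $L^\infty(0,T;\mathcal M_f)$. This follows from Theorem 1 and the bound (8) below by dominated convergence.

## 4. The compactness estimates

### 4.1. Uniform bounds

**Lemma 2.** *For every $T>0$,*

$$\sup_{t\le T}\big(u^\varepsilon(t)+\langle f^\varepsilon(t),1+x\rangle\big)+\int_0^T|J_1|\,dt\le C, \tag{8}$$

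$$\lim_{R\to\infty}\sup_\varepsilon\sup_{t\le T}\int_R^\infty xf^\varepsilon(t,x)\,dx=0. \tag{9}$$

*Moreover, a subsequence of $u^\varepsilon$ converges locally uniformly on $\mathbb R_+$.*

*Proof.* The mass balance reads $u^\varepsilon+\langle f^\varepsilon,x\rangle=m^\varepsilon\le C$. Taking $\varphi=1$ in (5) gives

$$\langle f^\varepsilon(t),1\rangle+\int_0^t\varepsilon^\eta\beta^\varepsilon c_2\,ds=\langle f^{\mathrm{in},\varepsilon},1\rangle+\int_0^t\alpha^\varepsilon(u^\varepsilon)^2\,ds\le C.$$

This proves (8). With (A2) it follows that, on $[0,T]$,

$$|\langle f^\varepsilon,L^\varepsilon\varphi\rangle|\le C\|\partial_x\varphi\|_\infty. \tag{10}$$

Next take $\varphi=x$, for which $\varphi_2=2\varepsilon$. By (5), (8) and (10), $u^\varepsilon$ is within $C\varepsilon$ of a $C$-Lipschitz function on $[0,T]$. The Arzelà–Ascoli theorem and a diagonal extraction in $T$ give the subsequence.

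Finally take $\varphi=x^2/(R+x)$. Since $0\le\varphi'\le2x/(R+x)$, we have $L^\varepsilon\varphi\le C(1+x)x/(R+x)\le C(\varphi+x/R)$. Also $\varphi_2J_1\le C/R$. Grönwall's lemma gives

$$\langle f^\varepsilon(t),\varphi\rangle\le C\big(\langle f^{\mathrm{in},\varepsilon},\varphi\rangle+1/R\big),$$

with $C$ independent of $R$. As $\frac x2\mathbf 1_{x\ge R}\le\varphi\le x/\sqrt R+x\mathbf 1_{x\ge\sqrt R}$, (9) follows from (A4). ∎

We fix this subsequence, call its limit $u$, and define $T_*$ as in Theorem 1. Since $u(0)=u^{\mathrm{in}}>\rho$, we have $T_*>0$.

### 4.2. Time-integrated estimate on the small clusters

**Proposition 1.** *For each $T<T_*$ there is $C_T$ such that*

$$\limsup_{\varepsilon\to0}\int_0^Ta_ic_i\,dt\le C_T\qquad\text{for every }i\ge2. \tag{11}$$

*In particular $\int_0^T\varepsilon c_i\,dt\to0$ for every $i\ge2$.*

*Proof.* Adding the equations for the sizes $2,\dots,i$ and using (8) gives

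$$\int_0^TJ_i\,dt=\int_0^TJ_1\,dt+\varepsilon\sum_{j=2}^i\big(c_j(0)-c_j(T)\big)\le C. \tag{12}$$

Choose $\rho<\rho_+<u_-<\min_{[0,T]}u$, and put $q=\rho_+/u_-<1$ and $n=\lfloor\varepsilon^{-1/2}\rfloor$. For small $\varepsilon$ we have $u^\varepsilon\ge u_-$ on $[0,T]$ and, by (4), $b_j\le\rho_+a_j$ for $3\le j\le n$. With $X_i=\int_0^Ta_ic_i\,dt$, (12) therefore gives

$$u_-X_i-\rho_+X_{i+1}\le C,\qquad2\le i<n.$$

Iterating,

$$X_i\le\frac{C}{u_--\rho_+}+q^{\,n-i}X_n .$$

By (A2) and (8), $X_n\le C/\varepsilon$. For fixed $i$ the last term thus tends to $0$, which proves (11). The final assertion holds because $\varepsilon/a_i\to0$, by (A3) and $r_a<1$. ∎

## 5. Identification of the boundary term

### 5.1. The limit flux

Let $I=[0,T_*)$. Weak-$*$ convergence of measures on $I$ is understood against $C_c(I)$.

**Proposition 2.** *Along a subsequence, $J_1\,dt\to N(u)\,dt$ weak-$*$ on $I$, and $\int_0^tJ_1\,ds\to\int_0^tN(u)\,ds$ locally uniformly on $I$.*

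*Proof.* By (8), (11) and a diagonal extraction, there are Radon measures $\nu$ (signed) and $\xi_i\ge0$ on $I$ such that

$$J_1\,dt\to\nu,\qquad a_ic_i\,dt\to\xi_i\quad(i\ge2).$$

They satisfy $\sup_i\xi_i([0,T))\le C_T$ for $T<T_*$.

*All fluxes have the same limit.* For $\psi\in C^1_c(I)$ and $i\ge2$, (A5) and Proposition 1 give

$$\int\psi\,(J_{i-1}-J_i)\,dt=-\psi(0)\,\varepsilon c_i(0)-\int\psi'\,\varepsilon c_i\,dt\to0 .$$

Since $u^\varepsilon\to u$ locally uniformly and $b_{i+1}/a_{i+1}\to\rho$, it follows that

$$u\,\xi_i-\rho\,\xi_{i+1}=\nu\qquad\text{for all }i\ge2. \tag{13}$$

*The bounded solution of (13) is constant in $i$.* The measure $\xi=\nu/(u-\rho)$ satisfies $u\xi-\rho\xi=\nu$. Subtracting this from (13) and iterating gives

$$\xi_i-\xi=(\rho/u)^k\,(\xi_{i+k}-\xi),\qquad k\ge1.$$

On $[0,T)$ with $T<T_*$, we have $\sup\rho/u<1$, and the total variation of $\xi_{i+k}-\xi$ is bounded in $k$. Hence $\xi_i=\xi$. In particular $\nu=(u-\rho)\xi_2$.

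*The first flux determines the constant.* By (2) and (4),

$$\kappa^\varepsilon a_2c_2=\alpha^\varepsilon(u^\varepsilon)^2-J_1. \tag{14}$$

If $\kappa<\infty$, the limit of (14) is $\kappa\xi_2=\alpha u^2dt-(u-\rho)\xi_2$, so $\xi_2=\alpha u^2dt/(u-\rho+\kappa)$. If $\kappa=\infty$, dividing (14) by $\kappa^\varepsilon$ and using (8) gives $\xi_2=0$. In both cases $\nu=N(u)\,dt$.

*Uniformity in time.* The functions in (14) are non-negative, and their weak-$*$ limit $(\alpha u^2-N(u))\,dt$ has no atoms. Their integrals over $[0,t]$ therefore converge for each $t\in I$. These integrals are non-decreasing in $t$ and have a continuous limit, so they converge locally uniformly. The integrals of $\alpha^\varepsilon(u^\varepsilon)^2$ do too, and hence so do those of $J_1$. ∎

### 5.2. Proof of Theorem 1

For $\varphi\in C_c^1(\mathbb R_+)$, (5) reads

$$\langle f^\varepsilon(t),\varphi\rangle=\langle f^{\mathrm{in},\varepsilon},\varphi\rangle+\varphi_2\int_0^tJ_1\,ds+\int_0^t\langle f^\varepsilon,L^\varepsilon\varphi\rangle\,ds .$$

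On each $[0,T]\subset I$, the first two terms on the right converge uniformly, by Assumption 3 and Proposition 2. The third is uniformly Lipschitz by (10). By the Arzelà–Ascoli theorem and a diagonal extraction, $\langle f^\varepsilon(\cdot),\varphi\rangle$ converges locally uniformly on $I$ for $\varphi$ in a countable, uniformly dense subset of $C_c(\mathbb R_+)$. By (8) this extends to all $\varphi\in C_c(\mathbb R_+)$. The Riesz representation theorem gives measures $\mu_t$, of mass at most $C$ on $[0,T]$, such that $f^\varepsilon\to\mu$ in $C([0,T];w\text{-}*\text{-}\mathcal M_f)$ for all $T<T_*$.

By (9), $\langle f^\varepsilon(t),x\rangle\to\langle\mu_t,x\rangle$ for each $t\in I$. The mass balance passes to the limit, which proves i).

Now let $\varphi\in C^1_c([0,T)\times\mathbb R_+)$ and write (5) at $t=T$, where its left side vanishes. Since $\varphi_2\to\varphi(\cdot,0)$ uniformly, (8) and Proposition 2 give

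$$\int_0^T\varphi_2J_1\,dt\to\int_0^T\varphi(t,0)N(u(t))\,dt .$$

By (A2), $L^\varepsilon\varphi-(au-b)\partial_x\varphi$ tends to $0$ uniformly on $[0,T]\times[5\varepsilon/2,\infty)$. It is bounded on the remaining cell $\Lambda_2$, which contributes $O\big(\int_0^T\varepsilon c_2\,dt\big)=o(1)$ by Proposition 1. We may thus replace $L^\varepsilon\varphi$ by $(au-b)\partial_x\varphi$ in (5), and dominated convergence in time gives (6). ∎

## 6. Extension to a density

The density result of [7] also has a short proof without the Laplace transform. We compare $c_i$ with a supersolution of size about $1/a_i$, the profile found in Section 5. Comparison principles are a known tool for the BD system; see [4], where one is used to propagate moments.

**Assumption 4.** The rates are $a_i=\bar a(\varepsilon i)^{r_a}$ for $i\ge2$ and $b_i=\bar b(\varepsilon i)^{r_b}$ for $i\ge3$. Moreover $\sup_\varepsilon\int(f^{\mathrm{in},\varepsilon}-M)^+dx\to0$ as $M\to\infty$.

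**Theorem 2.** *Under Assumptions 1–4, the limit in Theorem 1 has a density, $\mu_t=f(t,x)\,dx$. For all $T<T_*$, $f^\varepsilon\to f$ in $C([0,T];w\text{-}L^1(\mathbb R_+,(1+x)dx))$, where $w$ denotes the weak topology.*

This contains [7, Theorem 4], which assumes $\eta\ge r_a=r_b$ and an $L^{1+\delta}$ bound on the data, and uses the weight $x^{r_a\delta}\le1+x$. The case $r_a<r_b$ is discussed there without proof.

*Proof.* Fix $T<T_*$ and $\sigma$ with $\rho<2\sigma<\min_{[0,T]}u$. Take $\varepsilon$ small, so that $u^\varepsilon\ge2\sigma$ on $[0,T]$. For a sequence $w$, set $F_1(w)=0$ and $F_i(w)=u^\varepsilon a_iw_i-b_{i+1}w_{i+1}$ for $i\ge2$.

*A supersolution.* Put $\rho_i=(\bar b/\bar a)(\varepsilon i)^{r_b-r_a}$ and $d_i=\rho_{i+1}-\rho_i$. Since (A2) forces $r_b\le1$, concavity gives $0\le d_{i+1}\le d_i\le\rho_i/i$. Let $g_i=(\sigma+\rho_{i+1})/a_i$. For $i\ge3$,

$$F_{i-1}(g)-F_i(g)=-(u^\varepsilon-\sigma)d_i+\rho_{i+1}(d_i+d_{i+1})\le(2\rho_{i+1}-\sigma)d_i .$$

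The right side can be positive only if $r_b>r_a$ and $\varepsilon i\ge x_0$, for some $x_0>0$ independent of $\varepsilon$. It is then at most $2g_ib_i/i$. So in all cases

$$F_{i-1}(g)-F_i(g)\le\lambda\varepsilon g_i,\qquad\lambda=2K(1+1/x_0).$$

Also $F_2(g)\ge2\sigma(\sigma+\rho_3)-\rho_3(\sigma+\rho_4)\to(2\sigma-\rho)(\sigma+\rho)>0$. Hence $MF_2(g)\ge\alpha^\varepsilon(u^\varepsilon)^2\ge J_1$ for all large $M$ and small $\varepsilon$.

*Comparison.* It follows that $w_i=c_i-Me^{\lambda t}g_i$ satisfies $\varepsilon\dot w_i\le F_{i-1}(w)-F_i(w)$ for all $i\ge2$. The off-diagonal coefficients are non-negative, so the positive parts $w_i^+$ satisfy the same inequalities almost everywhere. Summing gives

$$\frac d{dt}\,\varepsilon\sum_{i=2}^nw_i^+\le b_{n+1}w_{n+1}^+\le b_{n+1}c_{n+1}.$$

The time integral of the right side tends to $0$ as $n\to\infty$, by the summability noted in Lemma 1. Thus $\varepsilon\sum_iw_i^+(t)\le\varepsilon\sum_iw_i^+(0)$.

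*Conclusion.* On $[3\varepsilon/2,R]$, the function $\sum_ig_i\mathbf 1_{\Lambda_i}$ lies between $1/C_R$ and $C_Rx^{-r_a}$. By (8), $\int_R^\infty f^\varepsilon\,dx\le C/R$. For any Borel set $E$ and $t\le T$ we get

$$\int_Ef^\varepsilon(t)\,dx\le Me^{\lambda T}C_R\int_{E\cap[0,R]}x^{-r_a}dx+\int\Big(f^{\mathrm{in},\varepsilon}-\frac M{C_R}\Big)^+dx+\frac CR .$$

Choosing $R$ large, then $M$ large, then $|E|$ small proves uniform integrability. By (8), (9) and the Dunford–Pettis theorem, the $f^\varepsilon(t)$ lie in one weakly compact subset of $L^1((1+x)dx)$. On that set the weak topology agrees with the coarser Hausdorff topology defined by $C_c(\mathbb R_+)$. By compactness, so do the two notions of uniform convergence. Theorem 1 gives the result. ∎

## 7. Discussion

In [7], the pointwise bound on the Laplace transform has two uses. It excludes the geometrically growing constant-flux states, and for $\eta\ge r_a$ it gives equicontinuity of $f^\varepsilon$ up to $x=0$. Here the counting inequality (12) does the first job and monotonicity in time does the second. Neither depends on $\eta$, which is why the fast case needs no separate topology. We do not recover the pointwise bound itself. It is not part of the limit theorems, and under (A5) it can fail already at $t=0$.

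Working with $a_ic_i$ rather than $\varepsilon^{r_a}c_i$ makes the limit recursion (13) independent of $i$. No formula for the stationary states is then needed, and the five cases of [7] differ only in the numbers $\rho$ and $\kappa$. Indeed, the proof of Theorem 1 uses the power laws (A3) only through the two limits in (4) and the condition $\varepsilon/a_i\to0$ for fixed $i$.

Like that of [7], the argument stops when $u$ reaches $\rho$, because $\rho/u$ is then no longer a contraction factor.
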